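# Boundedness of Binary Sirups Is Undecidable

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that boundedness (equivalently, first-order rewritability) is undecidable for datalog programs with one binary intensional predicate and one recursive rule, known as binary sirups. The problem was known to be decidable for monadic sirups and for linear binary ones, and undecidable for ternary ones, so this closes the gap in arity. Either part of the program can be fixed. Undecidability holds for two-rule programs whose initialisation rule is $P(x,y)\leftarrow T(x),T(y)$. It also holds for one fixed chain rule with two recursive atoms when only the initialisation rules vary, which is optimal in both the arity and the number of recursive atoms. For two-rule binary sirups, we further show that equivalence to a linear program is undecidable, and so is membership in NC unless NC = P.

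## 1 Introduction

A datalog program is *bounded* if a fixed number of iterations computes its answer on every database. These are the programs whose recursion can be compiled away. Since the 1980s, the problem of recognising them has been studied in terms of two parameters: the arity of the recursive predicates and the number of recursive rules. It is known that

- boundedness is undecidable for linear programs of arity 4 [6], and even of arity 2 if many recursive rules are allowed [15, 9];
- for monadic programs it is 2ExpTime-complete [5, 4], even with one recursive rule [11];
- for *sirups*, that is, programs with one recursive rule, it is undecidable [1], already in arity 3 [12], but NP-complete if the arity is 2 and the rule is linear [15].

The boundedness of sirups is part of Open Problem 4.2.10 in Kanellakis's survey [10]. The results above settle it for every arity except 2. To our knowledge, it has remained unknown whether Vardi's decidability theorem [15] extends to nonlinear binary sirups. We show that it does not, even if the rule has just two recursive atoms.

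**Example 1.** Consider the rules

$$P(x,y)\leftarrow T(x),\,T(y) \tag{1}$$

$$P(x,y)\leftarrow A(x,x'),\,P(x',z),\,P(z,y'),\,C(y',y) \tag{2}$$

This sirup is unbounded. Indeed, take the facts $T(a_0)$, $C(a_0,a_0)$ and $A(a_i,a_{i-1})$, for $1\le i\le n$. Deriving $P(a_n,a_0)$ requires $n$ nested applications of (2).

Now add the initialisation rules $P(x,y)\leftarrow T(x)$ and $P(x,y)\leftarrow T(y)$, in which the other variable ranges over the active domain. If anything is derivable, there is a $T$-element. Using it as $z$, we obtain in one step every pair that (2) could ever produce. So the extended sirup is bounded. We say that the $T$-element *floods* the relation $P$.

In Sec. 3, we keep rule (1) and compile a Turing machine into a single recursive rule. If the machine halts, every sufficiently deep derivation causes a flood, and the two-rule program is bounded. Otherwise, the program is P-complete and not equivalent to any linear program. Thus, the classification of simple chain rules into NC and P-complete ones by Afrati and Papadimitriou [2] has no effective extension to all binary sirups, unless NC = P.

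In Sec. 4, we keep rule (2) and compile the machine into the initialisation rules. Lowering the arity or the number of recursive atoms in this result leads to the decidable cases of [5] and [15].

## 2 Preliminaries

Our programs contain no constants, negation or built-in predicates. They have one intensional predicate $P$, which is binary, and unary and binary extensional (EDB) predicates. A rule is *recursive* if $P$ occurs in its body, and an *initialisation rule* otherwise. A *binary sirup* is such a program with exactly one recursive rule. A datalog program, of any arity, is *linear* if each rule body has at most one intensional atom.

A *data instance* $\mathcal D$ is a finite set of ground EDB atoms. A *match* of a set of EDB atoms is a homomorphism from it to $\mathcal D$. A *derivation* over $\mathcal D$ is a finite tree defined as follows.

- Each node carries a rule and an assignment $h$ to its variables that matches the EDB atoms of its body. The node *derives* the $h$-image of the head.
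- For each atom $P(s,t)$ in the body, the node has a child deriving the *premise* $(h(s),h(t))$.

Thus, the leaves are exactly the nodes carrying initialisation rules. They have *height* 0. Let $P^n_{\mathcal D}$ be the set of pairs with a derivation of height at most $n$, and let $P_{\mathcal D}=\bigcup_nP^n_{\mathcal D}$. We drop $\mathcal D$ from $P^n_{\mathcal D}$ when it is understood.

A sirup is *bounded* if there is $n$ with $P_{\mathcal D}=P^n_{\mathcal D}$ for all $\mathcal D$. This is equivalent to first-order rewritability [3]. For each $n$, the condition is a containment between the two unions of conjunctive queries defining $P^{n+1}$ and $P^n$. So boundedness is recursively enumerable.

For a word $\pi=R_1\cdots R_m$ of binary predicates, $\pi(s,t)$ abbreviates a directed path from $s$ to $t$ with these labels and fresh inner variables. Every occurrence of an abbreviation has its own fresh variables.

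## 3 Binary sirups with two rules

Our main result is the following.

**Theorem 1.** *Given a Turing machine $M$, one can construct a recursive rule with five $P$-atoms in its body such that the sirup $\Sigma_M$, consisting of this rule and (1), has the following properties:*

1. *if $M$ halts on the empty tape, then $\Sigma_M$ is bounded;*
2. *otherwise, $\Sigma_M$ is unbounded, P-complete for data complexity, and not equivalent to any linear datalog program.*

A bounded program is equivalent to a union of conjunctive queries, so it is in $\mathrm{AC}^0$ and has a linear equivalent. This gives:

**Corollary 2.** *For binary sirups with two rules, boundedness is $\Sigma^0_1$-complete, and equivalence to a linear program is undecidable. Unless NC = P, membership in NC and P-completeness are undecidable too.*

### 3.1 Related results

Flooding goes back to Gaifman, Mairson, Sagiv and Vardi [6], who also proved an analogue of Corollary 2 for unrestricted programs. Several constructions make one rule do the work of many [1, 9, 12, 8]. They use arity at least 3, and the additional arguments can carry control information. The smallest arity for which undecidability was known with one recursive rule is 3. This follows from Marcinkowski's theorem on uniform boundedness [12] by adding an initialisation rule that copies a fresh EDB predicate.

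In arity 2, we need both arguments as pointers, so control information has to be stored elsewhere. We use two devices from the 2ExpTime lower bound for monadic sirups by Kikot, Kurucz, Podolskii and Zakharyaschev [11]. The left and right turns in a derivation tree serve as a binary encoding of a computation. In addition, the rule body contains gadgets that give it alternative matches when this encoding has a defect. The checks in [11] inspect a neighbourhood of bounded size, whereas ours have to compare positions arbitrarily far apart.

### 3.2 Proof idea

The body of our rule has two main components, $X$ and $Y$, containing the head variables $x$ and $y$, respectively. They share no variables, so they can be matched far from each other. The recursive atoms force both to follow derivation trees of the same shape.

Along a branch of a derivation, the matches of $X$ spell a binary word. They also lay out a copy of the states and transitions of a two-head automaton at every position of this word. We derive new facts by keeping the matches of $X$ and moving those of $Y$ onto these copies. Then $X$ acts as the front head and $Y$ as the rear head. A final state is reached if the word deviates from the computation of $M$ or shows that $M$ halts. This enables a spare match of the body, which floods $P$.

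A recursive atom passes only one element to each head, and that element must carry both a position and a transition. We achieve this with a fixed path in $Y$: the transition is identified by *which vertex of the path* is mapped to the position.

### 3.3 Checking computations with two heads

A *checker* is a tuple $\mathcal A=(Q,q_0,Q_f,\Delta)$, where $Q$ is finite, $q_0\in Q$, $Q_f\subseteq Q$ and $\Delta\subseteq Q\times\{0,1,\varepsilon\}\times\{0,1\}\times Q$. For binary words $u,v$, the sets $\mathcal A(u,v)\subseteq Q$ are the smallest ones such that

- $q_0\in\mathcal A(\varepsilon,\varepsilon)$;
- if $q\in\mathcal A(u,v)$ and $(q,a,b,q')\in\Delta$, then $q'\in\mathcal A(ua,vb)$.

The checker *accepts* $(u,v)$ if $\mathcal A(u,v)\cap Q_f\ne\emptyset$. A word is *faulty* if $\mathcal A$ accepts some pair of its prefixes.

**Lemma 3.** *Given $M$, one can construct a checker $\mathcal A$ with $\mathcal A(\varepsilon,v)\neq\emptyset$, for all $v$, such that the following hold:*

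**(halt)** *If $M$ halts on the empty tape, there is $d\ge1$ such that all words of length $d$ are faulty.*

**(loop)** *Otherwise, there are bits $\kappa_1,\kappa_2,\dots$ such that $\mathcal A$ accepts no pair of legal words, where $\sigma_1\dots\sigma_n$ is called legal if $\sigma_{2i}=\kappa_i$ whenever $2i\le n$. The word $\kappa_1\dots\kappa_n$ is computable from $1^n$ in logarithmic space.*

The lemma adapts the classical verification of computations by two-head automata [14], and is proved in Appendix A. We fix this $\mathcal A$ for the rest of the paper and let $\Delta=\{\delta_1,\dots,\delta_k\}$.

### 3.4 Rule design

We use unary predicates $T,F$ and binary predicates $G,E_0,E_1,E_2,R_0,\dots,R_k$. Let $\pi_{i,j}=R_i\cdots R_j$ and define, with a fresh $c$,

$$K(s;t_0,t_1,t_2)\;=\;\pi_{0,k}(s,c),\ E_0(c,t_0),\ E_1(c,t_1),\ E_2(c,t_2),$$

$$W(\omega,f)\;=\;T(\omega),\ K(\omega;\omega,\omega,\omega),\ K(f;\omega,\omega,\omega).$$

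A pair of elements satisfying $W$ in a data instance is called a *wildcard pair*.

A *block* $B(x;x_0,x_1,x_2;\omega,f)$ has *root* $x$ and *ports* $x_0,x_1,x_2$. We write $x_\varepsilon$ for $x$. The block has fresh variables $c_0,\dots,c_k$ and fresh *state variables* $s_q$, for $q\in Q$. It consists of the following atoms:

- **(b1)** $G(x,c_0)$, $E_0(c_0,x_0)$, $E_1(c_0,x_1)$, $E_2(c_0,x_2)$;
- **(b2)** $K(s_{q_0};x_0,x_1,x_2)$;
- **(b3)** for each $\delta_j=(q,a,b,q')$, the paths $\pi_{0,j-1}(s_{q'},x_a)$ and $\pi_{j,k}(x,c_j)$, and the atoms $E_b(c_j,s_q)$, $E_{1-b}(c_j,\omega)$, $E_2(c_j,\omega)$;
- **(b4)** $K(s_q;\omega,\omega,f)$, for each $q\in Q$;
- **(b5)** $F(s_q)$, for each $q\in Q_f$.

The two components of the body are

$$X=B(x;x_0,x_1,x_2;\omega_X,f_X),\ B(x;\omega_X,\omega_X,f_X;\omega_X,f_X),\ W(\omega_X,f_X),$$

$$Y=K(y;y_0,y_1,y_2),\ K(y;\omega_Y,\omega_Y,f_Y),\ W(\omega_Y,f_Y).$$

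We call the first block of $X$ its *main block* and the second its *spare block*. The recursive rule of $\Sigma_M$ is

$$P(x,y)\leftarrow X,\ Y,\ F(w),\ P(x_0,y_0),\ P(x_1,y_1),\ P(z,x_2),\ P(z,y_2),\ P(z,w). \tag{3}$$

The last three $P$-atoms are its *control atoms*. The sets $X$, $Y$ and $\{F(w)\}$ share no variables, and $z$ occurs in none of them. Hence an assignment can be changed on each of these four parts independently.

### 3.5 Proving boundedness when $M$ halts

Fix an arbitrary data instance $\mathcal D$. Call an element $e$ *$n$-active* if some pair $(e,e')$ has a derivation of height between $1$ and $n$.

**Claim 1.** *Let $(\omega,f)$ be a wildcard pair. If $(e,e')\in P^n$, then $(e,\omega)\in P^n$. If $e$ is $n$-active, then $(e,f)\in P^n$.*

*Proof.* We use induction on $n$. If $(e,e')$ is derived by (1), then $T(e)$ and $T(\omega)$ give $(e,\omega)\in P^0$.

Suppose it is derived by (3) with assignment $h$. We change $h$ on $Y$, sending $y$ to either $\omega$ or $f$, and sending $y_0,y_1,y_2,\omega_Y,f_Y$ to $\omega$. As $W(\omega,f)$ holds, this extends to a match of $Y$. The premises that change become $(h(x_0),\omega)$, $(h(x_1),\omega)$ and $(h(z),\omega)$. They are in $P^{n-1}$ by the induction hypothesis. ∎

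**Claim 2.** *If $e$ is $n$-active, $(e,g)\in P^n$ and $F(g)\in\mathcal D$, then $P_{\mathcal D}=P^{n+1}_{\mathcal D}$.*

*Proof.* Take any application of (3), with assignment $h$. Folding the main block onto the spare block is an endomorphism of $X$ that fixes $x$ and sends $(x_0,x_1,x_2)$ to $(\omega_X,\omega_X,f_X)$. Similarly, $Y$ has an endomorphism that fixes $y$ and sends $(y_0,y_1,y_2)$ to $(\omega_Y,\omega_Y,f_Y)$.

Compose $h$ with these endomorphisms, and send $z$ to $e$ and $w$ to $g$. The derived pair is unchanged. The first two premises are now both $(h(\omega_X),h(\omega_Y))$, which is in $P^0$. The other three are $(e,h(f_X))$, $(e,h(f_Y))$ and $(e,g)$. They are in $P^n$ by Claim 1 and our assumption. ∎

Let $d$ be as in **(halt)**. We show that $P_{\mathcal D}=P^{d+2}_{\mathcal D}$. This is clear if no derivation has height greater than $d$. Otherwise, some derivation has height exactly $d+1$. Let $\nu_d,\dots,\nu_0$ be the non-leaf nodes on a longest branch of it, so that $\nu_j$ has height $j+1$. Let $h_j$ be the assignment at $\nu_j$.

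Suppose first that some $\nu_{j-1}$ is the child of $\nu_j$ for a control atom. Then $h_j(z)$ is $d$-active, $(h_j(z),h_j(w))\in P^d$ and $F(h_j(w))\in\mathcal D$. So Claim 2 applies.

In the remaining case, each $\nu_{j-1}$ is the child of $\nu_j$ for an atom $P(x_{\sigma_j},y_{\sigma_j})$ with $\sigma_j\in\{0,1\}$. Put $e_j=h_j(x)$, so that $h_j(x_{\sigma_j})=e_{j-1}$. Let $s^i_q$ be the $h_i$-image of the state variable $s_q$ of the main block.

**Claim 3.** *If $q\in\mathcal A(\sigma_1\dots\sigma_i,\sigma_1\dots\sigma_j)$, then $(e_j,s^i_q)\in P^{j+1}$.*

*Proof.* We use induction on $j$. In each case, we keep $h_j$ outside $Y$ and match $Y$ anew, sending $y$ to a state element of the main block under $h_i$. The last two conjuncts of $Y$ are matched by sending $\omega_Y,f_Y$ to $h_i(\omega_X),h_i(f_X)$ and using (b4). So it suffices to match $K(y;y_0,y_1,y_2)$ and check the premises.

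If $j=0$, then $i=0$ and $q=q_0$. By (b2), we can send $y$ to $s^0_{q_0}$ and each $y_m$ to $h_0(x_m)$. All children of $\nu_0$ are leaves, so the elements $h_0(x_m)$, $h_0(z)$ and $h_0(w)$ are labelled by $T$. All five premises are therefore in $P^0$.

Now let $q'\in\mathcal A(\sigma_1\dots\sigma_i,\sigma_1\dots\sigma_j)$ be obtained by $\delta_m=(q,a,b,q')$ from $q\in\mathcal A(\sigma_1\dots\sigma_{i'},\sigma_1\dots\sigma_{j-1})$. Then $b=\sigma_j$. Moreover, either $a=\varepsilon$ and $i'=i$, or $a=\sigma_i$ and $i'=i-1$. In both cases, $h_i(x_a)=e_{i'}$.

By (b3), $h_i$ provides a $\pi_{0,m-1}$-path from $s^i_{q'}$ to $e_{i'}$, and $h_{i'}$ provides a $\pi_{m,k}$-path from $e_{i'}$ to $h_{i'}(c_m)$. Together they form a $\pi_{0,k}$-path. We can thus match $K(y;y_0,y_1,y_2)$ by

$$y\mapsto s^i_{q'},\qquad y_b\mapsto s^{i'}_q,\qquad y_{1-b},\,y_2\mapsto h_{i'}(\omega_X).$$

The premise for $P(x_b,y_b)$ is $(e_{j-1},s^{i'}_q)$, which is in $P^j$ by the induction hypothesis. Those for $P(x_{1-b},y_{1-b})$ and $P(z,y_2)$ are in $P^j$ by Claim 1, applied to the old premises. The other two are unchanged. ∎

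Since $\sigma_1\dots\sigma_d$ is faulty, Claim 3 gives $(e_j,s^i_q)\in P^{d+1}$, for some $i,j\le d$ and $q\in Q_f$. The element $e_j$ is $(d+1)$-active, and $F(s^i_q)\in\mathcal D$ by (b5). By Claim 2, $P_{\mathcal D}=P^{d+2}_{\mathcal D}$. This proves Theorem 1(1).

### 3.6 Proving unboundedness when $M$ does not halt

Assume **(loop)**. A *network* consists of a finite set of *positions*, each with a level $\operatorname{lev}(p)\in\mathbb N$, and a set of *gates* $(p;p_0,p_1)$. In a gate, $p$ is a position, and each of the *inputs* $p_0,p_1$ is a position or the symbol $\bot$. We require that

- if $\operatorname{lev}(p)=0$, then both inputs are $\bot$;
- if $\operatorname{lev}(p)>0$, then at least one input is a position, and all such inputs have level $\operatorname{lev}(p)-1$;
- if $\operatorname{lev}(p)=2i>0$, then $p_{1-\kappa_i}=\bot$.

Inductively, a position is *true* if it has a gate all of whose inputs other than $\bot$ are true.

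Given a network $\mathcal N$, we build an instance $\mathcal D_{\mathcal N}$ from its positions, three elements $\bot,\omega,f$, and fresh elements. It consists of

- $T(\bot)$, $F(\bot)$ and $W(\omega,f)$;
- a *gate block* $B(p;p_0,p_1,\bot;\omega,f)$, for each gate $(p;p_0,p_1)$;
- a *spare block* $B(p;\omega,\omega,f;\omega,f)$, for each position $p$.

The level of a block $\beta$ is the level of its root, and its state elements are denoted by $s^\beta_q$.

We first describe the matches in $\mathcal D_{\mathcal N}$. By (b1), any match of $X$ sends $x$ and $x_0,x_1,x_2$ to the root and the ports of some block. Next, if $K(s;t_0,t_1,t_2)$ holds, then we have one of the following cases:

- **(k1)** $s\in\{\omega,f\}$;
- **(k2)** $t_2=f$;
- **(k3)** $s=s^\beta_{q_0}$, for a gate block $\beta$ with inputs $t_0,t_1$;
- **(k4)** $s=s^\beta_{q'}$ and $t_b=s^{\beta'}_q$, where $(q,a,b,q')\in\Delta$ and the root of $\beta'$ is the element $x_a$ of $\beta$.

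Indeed, each inner element of a path has only one outgoing edge. If the first $R_0$-edge belongs to $W$, (b2) or (b4), we therefore obtain one of (k1)–(k3). Otherwise, the $\pi_{0,k}$-path begins with a $\pi_{0,j-1}$-path from (b3), which ends at a position, $\bot$ or $\omega$. Its next edge is labelled by $R_j$ with $j\ge1$. Neither $\bot$ nor $\omega$ has such an outgoing edge. At a position, every outgoing $R_j$-edge starts the $\pi_{j,k}$-path of the same transition $\delta_j$ in some block rooted there. This gives (k4).

**Claim 4.** *Every $(e,e')\in P^n_{\mathcal D_{\mathcal N}}$ satisfies one of the following:*

- **(i)** *$e,e'\in\{\bot,\omega\}$;*
- **(ii)** *$e$ is a true position with $\operatorname{lev}(e)<n$, and $e'\in\{\omega,f\}$;*
- **(iii)** *$e$ is a true position with $\operatorname{lev}(e)<n$, and $e'=s^\beta_q$, where $q\in\mathcal A(u,v)$ for some legal $u,v$ with $|u|=\operatorname{lev}(\beta)$ and $|v|=\operatorname{lev}(e)$.*

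*Proof.* We use induction on $n$. Rule (1) only yields pairs as in (i). Consider an application of (3) with assignment $h$, whose premises are in $P^{n-1}$ and satisfy the claim.

The only $F$-elements are $\bot$ and the $s^\beta_q$ with $q\in Q_f$. By (iii) and **(loop)**, the latter cannot be the second component of a premise. So $h(w)=\bot$, and hence $h(z)\in\{\bot,\omega\}$. All three control premises are then as in (i). In particular, $h(x_2)\neq f$ and $h(y_2)\ne f$.

It follows that $e=h(x)$ has a gate $(e;p_0,p_1)$ with $p_0=h(x_0)$ and $p_1=h(x_1)$. By the induction hypothesis, each of its inputs other than $\bot$ is true and has level less than $n-1$. So $e$ is true and $\operatorname{lev}(e)<n$.

Now consider $e'=h(y)$. Case (k1) gives (ii), and (k2) has been excluded.

In case (k3), $h(y_0)$ and $h(y_1)$ are the inputs of $\beta$. A position is never the second component of a premise, so both inputs are $\bot$ and $\operatorname{lev}(\beta)=0$. The first two premises must then be as in (i), so $p_0=p_1=\bot$ and $\operatorname{lev}(e)=0$. Thus, (iii) holds with $u=v=\varepsilon$.

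In case (k4), the premise $(p_b,s^{\beta'}_q)$ is as in (iii). So $p_b$ is a position, and $q\in\mathcal A(u,v)$ for legal $u,v$ with $|u|=\operatorname{lev}(\beta')$ and $|v|=\operatorname{lev}(e)-1$. The word $vb$ is legal by the last condition on gates. If $a=\varepsilon$, then $\beta$ and $\beta'$ have the same root. If $a\ne\varepsilon$, the port $x_a$ of $\beta$ is a position, so $\beta$ is a gate block. In either case, $ua$ is legal and has length $\operatorname{lev}(\beta)$. As $q'\in\mathcal A(ua,vb)$, we obtain (iii). ∎

**Claim 5.** *A position $p$ is true iff $(p,\omega)\in P_{\mathcal D_{\mathcal N}}$.*

*Proof.* The direction $(\Leftarrow)$ follows from Claim 4. For $(\Rightarrow)$, we use induction on the level. Match $X$ to the block of a gate witnessing that $p$ is true, together with the spare block of $p$. Match $Y$ by sending $y,y_0,y_1,y_2,\omega_Y,f_Y$ to $\omega$, and send $z,w$ to $\bot$. Each premise is either in $P^0$ or derivable by the induction hypothesis. ∎

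For any $n$, take a network with one position $p_i$ and one gate on each level $i\le n$. All its positions are true. By Claims 4 and 5, $(p_n,\omega)$ is derivable but is not in $P^n$. So $\Sigma_M$ is unbounded.

Networks can also simulate monotone circuits. In Appendix B, we deduce the other two assertions of Theorem 1(2) from this and Claim 5.

## 4 Binary sirups with a fixed chain rule

Rule (3) has five recursive atoms. We now show that two suffice if several initialisation rules are allowed.

**Theorem 4.** *Boundedness is $\Sigma^0_1$-complete for binary sirups whose recursive rule is*

$$P(x,y)\leftarrow A(x,x'),\,P(x',z),\,P(z,y'),\,C(y',y).$$

*Proof.* We construct initialisation rules that make the sirup bounded iff $M$ halts. As in Example 1, a head variable missing from the body ranges over the active domain. Such a rule abbreviates finitely many ordinary ones, obtained by placing the variable in an arbitrary EDB atom with otherwise fresh variables.

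**The rules.** A *cell* $\mathit{Cell}(c)$ has fresh variables $e$, $s_q$ and $o_{q,b}$, for $q\in Q$ and $b\in\{0,1\}$. It consists of

- $N(c)$, $J(e)$ and the path $A^4(e,c)$;
- $H_q(c,s_q)$ and $H(s_q)$, for $q\in Q$, and $F(s_q)$, for $q\in Q_f$;
- $O_{q,b}(c,o_{q,b})$ and $O(o_{q,b})$, for all $q$ and $b$;
- the paths $(CC)(o_{q,0},s_q)$ and $(CRCC)(o_{q,1},s_q)$, for $q\in Q$.

We take the following rules, with one *step* rule for each $(q,a,b,q')\in\Delta$:

$$
\begin{array}{ll}
\textit{start}: & P(x,s_{q_0})\leftarrow A(x,c),\ S(c),\ \mathit{Cell}(c)\\
\textit{data}: & P(c,z)\leftarrow L(c,z),\ \mathit{Cell}(c)\\
\textit{step}: & P(s,o)\leftarrow H(s),\ H_q(c,s),\ (LA^{2+a})(c',c),\ O_{q',b}(c',o),\ O(o)\\
\textit{pad}: & P(x,y)\leftarrow R(x,y)\\
\textit{in}: & P(x,y)\leftarrow J(y)\\
\textit{out}: & P(x,y)\leftarrow F(x)
\end{array}
$$

If $a=\varepsilon$, the path in the step rule is omitted and $c'$ is identified with $c$. One more group of rules will be added below.

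Write $[t\ t']$ for a derivation whose subderivations for $P(x',z)$ and $P(z,y')$ are $t$ and $t'$, respectively. We denote leaves by the names of their rules. *Regular* derivations and their *types* are defined inductively:

- a start leaf has type 0;
- if $t$ has type 0, then $[t\ \textit{step}]$ has type 1;
- if $t$ has type 1, then $[t\ \textit{pad}]$ has type 2;
- if $t$ has type 1 or 2, then $[\textit{data}\ t]$ has type 0.

Each derivation of type 0 has a *word*. A start leaf has the word $\varepsilon$. If $t$ has the word $v$, then $[\textit{data}\ [t\ \textit{step}]]$ has the word $v0$, and $[\textit{data}\ [[t\ \textit{step}]\ \textit{pad}]]$ has the word $v1$. A derivation with word $v$ has height between $2|v|$ and $3|v|$.

The *kind* of a regular derivation is its type. The kind of any other leaf is the name of its rule. If a derivation of a given kind derives $(l,r)$, then $l$ and $r$ pass the tests in the table below, as is immediate from the rules.

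| kind | left test on $l$ | right test on $r$ |
|---|---|---|
| data | labelled $N$ | has an incoming $L$-edge |
| step | labelled $H$ | labelled $O$ |
| pad | has an outgoing $R$-edge | has an incoming $R$-edge |
| in | (none) | labelled $J$ |
| out | labelled $F$ | (none) |
| 0 | has an $A$-edge to an $N$-element | ends a $CC$-path from an $O$-element, or an $RCC$-path |
| 1 | has an $A^2$-path to an $N$-element | ends a $C$-edge from an $O$-element |
| 2 | has an $A^3$-path to an $N$-element | ends an $RC$-path |

We call the following pairs of kinds *permitted*:

$$(\textit{data},1),\quad(\textit{data},2),\quad(0,\textit{step}),\quad(1,\textit{pad}),\quad(0,\textit{out}).$$

A *defect* in an instance is any of the following:

- an $F$-element with an incoming $A$-edge;
- a $J$-element with an outgoing $C$-edge;
- an element passing the right test of a kind $\tau\neq\textit{out}$ and the left test of a kind $\tau'\neq\textit{in}$, where $(\tau,\tau')$ is not permitted.

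The existence of a defect is expressed by a finite union of Boolean conjunctive queries. For each of them, $\varphi$, we add the rule $P(x,y)\leftarrow\varphi$, where $x,y$ do not occur in $\varphi$. If $\mathcal D$ has a defect, then $P_{\mathcal D}=P^0_{\mathcal D}$. Otherwise, these rules never apply.

**Claim 6.** *Over an instance without defects, every non-leaf derivation that is not regular has a subderivation $[t\ \textit{out}]$ with $t$ of type 0.*

Take a minimal non-leaf subderivation $[t\ t']$ that is not regular. Both $t$ and $t'$ have kinds. The absence of the first two sorts of defect shows that $t$ is not an out leaf and $t'$ is not an in leaf. The value of $z$ passes the right test for $t$ and the left test for $t'$, so their pair of kinds is permitted. The first four permitted pairs would make $[t\ t']$ regular. This leaves $(0,\textit{out})$ and proves the claim.

**Claim 7.** *If $(p,g)$ has a derivation of type 0 and height at most $n$, and $F(g)\in\mathcal D$, then $P_{\mathcal D}=P^{n+5}_{\mathcal D}$.*

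The derivation begins with an edge $A(p,c)$, where $\mathit{Cell}(c)$ holds. Let $e_4,e_3,e_2,e_1,c$ be the $A^4$-path of this cell, so $e_4$ is labelled by $J$. Replacing $p$ by $e_1$ at the root gives $(e_1,g)\in P^n$. The element $g$ ends a $CC$-path, and the out rule gives $(g,y')\in P^0$ for every $y'$. We now apply (2) in three stages.

1. For $m=2,3,4$ in turn, $(e_m,y)\in P^{n+m-1}$ whenever $y$ has an incoming $C$-edge. The premises are $(e_{m-1},g)$ and $(g,y')$.
2. $(x,y)\in P^{n+4}$ whenever $x$ has an outgoing $A$-edge and $y$ ends a $CC$-path. The premises are $(x',e_4)$, by the in rule, and $(e_4,y')$, by stage 1.
3. $(x,y)\in P^{n+5}$ whenever $x$ starts an $AA$-path and $y$ has an incoming $C$-edge. The premises are $(x',g)$, by stage 2, and $(g,y')$.

In a derivation of height at least 2, one of the children of the root is not a leaf. The derived pair is then covered by stage 2 or stage 3, which proves the claim.

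A *track* for $\sigma_1\dots\sigma_n$ consists of elements $c_0,\dots,c_n$, a match of $\mathit{Cell}(c_i)$ for each $i$, the atom $S(c_0)$, and an $LA^{2+\sigma_i}$-path from $c_i$ to $c_{i-1}$ for each $i\geq1$. We denote the images of $s_q$ and $o_{q,b}$ in the $i$th cell by $s^i_q$ and $o^i_{q,b}$. Every derivation of type 0 provides a track for its word.

**Claim 8.** *Suppose $\mathcal D$ contains a track for $\sigma_1\dots\sigma_n$ and an edge $A(p,c_j)$. If $q\in\mathcal A(\sigma_1\dots\sigma_i,\sigma_1\dots\sigma_j)$, then $(p,s^i_q)$ has a derivation of type 0 with word $\sigma_1\dots\sigma_j$.*

We use induction on $j$. For $j=0$, apply the start rule. For $j>0$, let the last transition be $(q,a,b,q')$, with $b=\sigma_j$, and let it move the rear head from $i'$ to $i$. Let $A(p',c_{j-1})$ be the last edge of the track's path from $c_j$ to $c_{j-1}$. The induction hypothesis gives a derivation $t$ of $(p',s^{i'}_q)$, and the step rule derives $(s^{i'}_q,o^i_{q',b})$. Following the track's path on the left and the cell's path from $o^i_{q',b}$ on the right, we derive $(p,s^i_{q'})$ by $[\textit{data}\ [t\ \textit{step}]]$ if $b=0$, and by $[\textit{data}\ [[t\ \textit{step}]\ \textit{pad}]]$ if $b=1$. This proves the claim.

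**The halting case.** Let $d$ be as in **(halt)**. We show that $P_{\mathcal D}=P^{3d+5}_{\mathcal D}$ for all $\mathcal D$. We may assume that $\mathcal D$ has no defects and that some derivation has height exactly $3d$. If this derivation is not regular, we apply Claims 6 and 7. If it is regular, it has a subderivation of type 0 whose word has length $d$. This word is faulty. So Claim 8 yields a derivation of type 0 and height at most $3d$ whose second component is labelled by $F$, and Claim 7 applies again.

**The non-halting case.** Take a legal word $\sigma_1\dots\sigma_n$, $n\geq1$. Let $\mathcal D_n$ consist of the atoms of a track for it, with distinct elements for all variables. Its $F$-elements have no incoming $A$-edges, and its $J$-elements have no outgoing $C$-edges. The elements that pass both a right and a left test are:

- the $L$-successors of the $c_i$, giving $(\textit{data},1)$ or $(\textit{data},2)$;
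- the sources of $R$-edges, giving $(1,\textit{pad})$;
- the state elements, giving $(0,\textit{step})$ and possibly $(0,\textit{out})$.

So $\mathcal D_n$ has no defects. We next prove a converse of Claim 8.

**Claim 9.** *If $(p,g)$ has a derivation of type 0 with word $v$ over $\mathcal D_n$, then, for some $i,j,q$, we have $A(p,c_j)\in\mathcal D_n$, $v=\sigma_1\dots\sigma_j$, $g=s^i_q$ and $q\in\mathcal A(\sigma_1\dots\sigma_i,v)$.*

For a start leaf, this holds because only $c_0$ is labelled by $S$. Suppose the derivation extends a derivation $t$ of type 0 by a letter $b$, and its topmost data leaf is at $c_j$. By the induction hypothesis, $t$ derives a pair $(p',s^{i'}_q)$ with an edge $A(p',c_{j'})$. Then $\mathcal D_n$ has an $LA^{2+b}$-path from $c_j$ to $c_{j'}$, which forces $j'=j-1$ and $b=\sigma_j$.

The step leaf following $t$ starts at $s^{i'}_q$. So it belongs to a transition $(q,a,b',q')$ and ends at $o^i_{q',b'}$, where either $a=\varepsilon$ and $i=i'$, or $i=i'+1$ and $a=\sigma_i$. From there, the derivation follows a $CC$-path if $b=0$ and a $CRCC$-path if $b=1$. This is only possible if $b'=b$, and the path ends at $s^i_{q'}$. The claim follows.

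By Claim 9 and **(loop)**, no derivation of type 0 over $\mathcal D_n$ has an $F$-element as its second component. By Claim 6, all non-leaf derivations are therefore regular.

Finally, take $q\in\mathcal A(\varepsilon,\sigma_1\dots\sigma_n)$ and the element $p$ with $A(p,c_n)$. The pair $(p,s^0_q)$ is derivable by Claim 8. It is not derived by an in leaf, since $s^0_q$ is not labelled by $J$. The only left test passed by $p$ is that of kind 0. So every derivation of this pair has type 0 and, by Claim 9, a word of length $n$. Its height is at least $2n$, and hence the sirup is unbounded. ∎

## 5 Conclusions

Boundedness of sirups is decidable in arity 1 and undecidable in every higher arity. In arity 2, the transition occurs between one and two recursive atoms, and undecidability persists for programs with only two rules.

Our theorems minimise the number of rules and the number of recursive atoms separately. We have not settled the case of two-rule binary sirups with two, three or four recursive atoms. Both reductions also rely on disconnected rules and on EDB predicates shared between the initialisation and the recursion. They therefore say nothing about connected sirups or about uniform boundedness.

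## A Proof of Lemma 3

We may assume that $M$ is deterministic, has one tape, starts at its leftmost cell and never moves off its left end. We may also assume that $M$ visits $O(\log t)$ cells in its first $t$ steps. To ensure this, let $M$ count to $2^n$ on an extra track before it first enters cell $n+1$. This does not affect halting.

Let $\gamma_t$ list the first $t+1$ cells after $t$ steps, with the state attached to the scanned cell. All later cells are blank. The $i$th symbol of $\gamma_{t+1}$ is a fixed function of symbols $i-1,i,i+1$ of $\gamma_t$, where missing symbols are read as blanks. Put $\eta=\gamma_0\#\gamma_1\#\gamma_2\#\cdots$, ending with $\gamma_t\#$ if $M$ halts at time $t$. We add unused symbols to the alphabet $\Gamma$ of $\eta$ so that $|\Gamma|=2^m$.

We first describe a deterministic two-head automaton over $\Gamma$. Its front head checks that the input begins with $\gamma_0\#$, while the rear head waits. It then works in rounds $t=0,1,\dots$.

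In round $t$, both heads advance until the rear head has read the already verified word $\gamma_t\#$. The front head reads $t+2$ symbols during this time. The automaton checks that they form $\gamma_{t+1}$, testing the $i$th of them once the rear head has read its $(i+1)$th symbol or $\#$. This needs only finite memory. The front head then reads one more symbol alone and checks that it is $\#$.

The automaton enters a final state when a check fails or the front head reads a symbol containing the halting state.

Suppose $M$ halts. By induction on the rounds, a word of length $|\eta|$ either fails a check or equals $\eta$. In both cases, a final state is reached within that word. If $M$ does not halt, no final state is reached on any pair of prefixes of $\eta$.

To obtain $\mathcal A$, encode each symbol of $\Gamma$ by $m$ bits and precede each of these bits by one that is ignored. Simulate each step of the automaton by $2m$ transitions, with the rear head moving in all or none of them. Final states are entered only at the end of such a group. Every binary word of length $2m|\eta|$ encodes a word over $\Gamma$, so **(halt)** holds with $d=2m|\eta|$.

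If $M$ does not halt, let $\kappa_1\kappa_2\cdots$ be the code of $\eta$ without the ignored bits. An accepted pair of legal words would decode to an accepted pair of prefixes of $\eta$, which is impossible. For $t\le n$, the word $\gamma_t$ has $O(\log n)$ symbols before its blank suffix. So $\kappa_1\dots\kappa_n$ is computable in logarithmic space, and **(loop)** holds.

Finally, add a non-final state $q_*$ and transitions $(q_0,\varepsilon,b,q_*)$ and $(q_*,\varepsilon,b,q_*)$, for $b\in\{0,1\}$. This makes every $\mathcal A(\varepsilon,v)$ non-empty without changing the accepted pairs. ∎

## B Proof of the complexity bounds in Theorem 1(2)

Assume **(loop)**. Take a monotone Boolean circuit with $r$ nodes and fan-in two, and an assignment to its inputs. We define a network with a position $(g,n)$ of level $n$ for each node $g$ and each $0\le n\le2r$. Its gates are as follows.

- The position $(g,0)$ has a gate iff $g$ is an input with value 1.
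- For odd $n$, the position $(g,n)$ has one gate. Its inputs are $(g',n-1)$ and $(g'',n-1)$ if $g=g'\wedge g''$. Otherwise, both inputs are $(g,n-1)$.
- For $n=2i>0$, put $I_g=\{g',g''\}$ if $g=g'\vee g''$, and $I_g=\{g\}$ otherwise. For each $\hat g\in I_g$, the position $(g,n)$ has a gate whose input number $\kappa_i$ is $(\hat g,n-1)$ and whose other input is $\bot$.

By induction on $n$, if $(g,n)$ is true, then $g$ has value 1. By induction on $m$, if $g$ has depth $m$ and value 1, then $(g,n)$ is true for all $n\ge2m$. So, by Claim 5, the output node $g$ has value 1 iff $((g,2r),\omega)\in P_{\mathcal D_{\mathcal N}}$.

By **(loop)**, $\mathcal D_{\mathcal N}$ is computable in logarithmic space. The monotone circuit value problem is P-complete under logspace reductions [7], and every datalog query is in P. Hence $\Sigma_M$ is P-complete.

It remains to exclude an equivalent linear program. Over an $N$-element domain, a fixed linear program expresses reachability in a graph of polynomial size whose vertices are the ground intensional atoms. The presence of each edge and each source vertex is a polynomial-size disjunction of conjunctions of EDB atoms. By repeated squaring, each answer is computed by a monotone circuit of depth $O(\log^2N)$ in the EDB atoms.

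For a fixed circuit, every atom in our instances $\mathcal D_{\mathcal N}$ is either always present or present exactly when a particular input has value 1. A linear equivalent of $\Sigma_M$ would therefore turn every monotone circuit of size $r$ into an equivalent monotone circuit of depth $O(\log^2r)$. This contradicts the theorem of Raz and McKenzie [13] that some family of monotone functions of $n$ variables has polynomial-size monotone circuits but requires monotone depth $n^{\Omega(1)}$. ∎
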